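\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Identities of sums of two Lie subalgebras]
{Polynomial identities of sums of two Lie subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the open question whether a Lie algebra which is the sum of two PI
subalgebras is itself PI. We answer it affirmatively, over every field, when one
summand acts nilpotently on the whole algebra and the other satisfies an
arbitrary nontrivial identity. The first summand need only be a subspace, and
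the sum need only have finite codimension. The general question is not settled
here.
\end{abstract}

\maketitle

\section{Introduction}

An old theme in algebra is that identities of two factors force an identity on
their product. By It\^o's theorem \cite{I}, a product of two abelian groups is
metabelian. Kegel \cite{Ke} showed that a sum of two nilpotent rings is
nilpotent, and Bahturin and Giambruno \cite{BG} showed that a sum of two
commutative rings satisfies a polynomial identity (is PI). After many partial
results (see, e.g., \cite{FGL}), K\k{e}pczyk \cite{Kp} proved that every
associative ring which is the sum of two PI subrings is PI.

Much less is known for a Lie algebra $L=A+B$ which is the vector space sum of two
subalgebras. It\^o's argument shows that $L$ is metabelian if $A$ and $B$ are
abelian. If $A$ and $B$ are nilpotent and $L$ is finite dimensional, then $L$ is
solvable in characteristic different from $2$, while Petravchuk found a
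counterexample in characteristic $2$ (see \cite[Section 2]{Z} for this history).
In infinite dimension the Lie analogue of K\k{e}pczyk's theorem is an open
problem. Zusmanovich \cite[Section 2]{Z} raised it already for two nilpotent
summands.

Our first goal is to solve this problem when one summand acts nilpotently, with no
restriction on the identity of the other summand or on the ground field. We say
that a subspace $A\subseteq L$ {\em acts nilpotently} on an $L$-module $V$ if,
for some $c$, we have $a_1\cdots a_cV=0$ for all $a_1,\dots,a_c\in A$. In
Corollary \ref{lie} we prove the following.

\begin{quote}
{\em Let $L$ be a Lie algebra over any field, let $B\subseteq L$ be a PI
subalgebra, and let $A\subseteq L$ be a subspace acting nilpotently on $L$. If
$A+B$ has finite codimension in $L$, then $L$ is PI.}
\end{quote}

The closest earlier result that we know is the theorem of Bahturin and Zaicev
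\cite{BZ} that a Lie algebra graded by a finite group is PI if its identity
component is PI. It covers the case in which $A$ and $B$ are the negative and the
nonnegative part of a finite $\mathbb{Z}$-grading. Here there is no grading, and
nothing is assumed about the position of $[A,B]$ relative to $A$ and $B$.

Our second goal is a version for representations, from which the statement above
follows. In Theorem \ref{main} we show that every $L$-module on which $A$ acts
nilpotently satisfies an identity. The proof is an induction along the powers of
$A$. Modulo the ideal generated by $A^{c+1}$, an element of the enveloping algebra
standing directly to the left of $A^c$ can be replaced by an expression in
elements of $B$ alone. Hence long products of elements of the ideal generated by
$A^c$ collapse to products of elements of $B$, and there are too few of these.

The idea of letting the last nonzero power of one summand absorb that summand goes
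back to Kegel \cite{Ke}. Producing an identity by counting multilinear polynomials
is the method of Regev \cite{R}, also used in \cite{BZ} and \cite{FGL}. The growth
estimate that we need is due to Grishkov \cite{Gr}.

The paper is organized as follows. Section 2 recalls identities and codimension
growth. Section 3 introduces small subspaces of a Lie algebra and gives two
sources of them. Section 4 contains the main theorem, its consequences, examples
and questions.

\begin{remark}
Our results fall short of a solution of the general problem. The hypothesis
concerns the action of $A$ on $L$. For a subalgebra $A$, it is stronger than
nilpotency of $A$ as an abstract Lie algebra.
\end{remark}

\section{Preliminaries}

We work over an arbitrary field $k$. Lie algebras and modules may be infinite
dimensional, and $U(L)$ is the universal enveloping algebra of $L$. We write
$[n]:=\{1,\dots,n\}$. For power series $F,G$ with nonnegative real coefficients,
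$F\preceq G$ means that each coefficient of $F$ is at most the corresponding
coefficient of $G$. In that case $F$ is entire whenever $G$ is.

\subsection{Identities}\label{identities}
A Lie algebra is {\em PI} if some nonzero element of a free Lie algebra vanishes
on it identically. By linearization, this element can be taken multilinear. Recall
that the $n!$ monomials
\begin{equation}\label{basis}
(\ad x_{\sigma(1)})\cdots(\ad x_{\sigma(n)})\,x_0,\qquad \sigma\in S_n,
\end{equation}
form a basis of the space of multilinear Lie polynomials in $x_0,\dots,x_n$.

We say that an $L$-module $V$ {\em satisfies an identity} if there is a nonzero
multilinear associative polynomial $g$ such that $g(x_1,\dots,x_n)V=0$ for all
$x_1,\dots,x_n\in L$. By \eqref{basis}, $L$ is PI if and only if its adjoint module
satisfies an identity.

\subsection{Codimension growth}
For a Lie algebra $B$, let $c_n(B)$ be the dimension of the space of maps
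$B^n\to B$ given by multilinear Lie polynomials, and set
$$C_B(t):=\sum_{n\ge 1}c_n(B)\frac{t^n}{n!}.$$
The following theorem is due to Grishkov \cite{Gr}; see \cite{P} for its
refinements by Razmyslov and Petrogradsky. We recall the known proof, which shows
that no assumption on $k$ is needed.

\begin{theorem}\label{growth}
If $B$ is PI, then $C_B(t)$ is entire.
\end{theorem}

\begin{proof}
Consider multilinear associative monomials in linearly ordered variables. Call
such a monomial {\em regular} if it is nonempty and its first variable is its
largest one. Call it {\em $d$-decomposable} if it has the form $aw_1\cdots w_db$,
where the $w_i$ are regular and their first variables decrease. Let $f_d(n)$ be
the number of monomials in $x_1<\dots<x_n$ that are not $d$-decomposable, and let
$F_d(t):=\sum_{n\ge0}f_d(n)t^n/n!$. Thus $F_1=1$.

Cut a monomial $w$ just before each variable that is larger than all the variables
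to its left. Then $w$ is determined by the set of the resulting pieces, and each
piece is a regular monomial $xu$, with $x$ a variable. If $u=aw_2\cdots w_db$ is
$(d-1)$-decomposable, then taking $w_1:=xa$ shows that $w$ is $d$-decomposable.
Hence for $d\ge2$,
$$F_d(t)\preceq\exp\Big(\int_0^tF_{d-1}(s)\,ds\Big),$$
and so every $F_d$ is entire.

By \eqref{basis}, after renaming variables, there are $d\ge1$ and scalars
$\lambda_\sigma$ with $\lambda_{\rm id}=1$ such that
\begin{equation}\label{ident}
\sum_{\sigma\in S_d}\lambda_\sigma(\ad y_{\sigma(1)})\cdots(\ad y_{\sigma(d)})=0
\end{equation}
on $B$, for all $y_1,\dots,y_d\in B$. Let $w=aw_1\cdots w_db$ be $d$-decomposable,
and let $y_i$ be the left-normed commutator of the variables of $w_i$, taken in
their order in $w_i$. In the free associative algebra, $y_i$ equals $w_i$ plus a
combination of lexicographically smaller monomials. Also,
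$w_{\sigma(1)}\cdots w_{\sigma(d)}$ is smaller than $w_1\cdots w_d$ for
$\sigma\ne{\rm id}$. So by \eqref{ident}, $w$ acts in the adjoint representation of
$B$ as a combination of smaller monomials. By \eqref{basis} it follows that
$c_{n+1}(B)\le f_d(n)$, that is, $C_B(t)\preceq\int_0^tF_d(s)\,ds$.
\end{proof}

\section{Small subspaces}

Let $L$ be a Lie algebra and let $B\subseteq L$ be a subspace. Let $h_q(B)$ be the
dimension of the span of the $q!$ maps
$$B^q\to U(L),\qquad (b_1,\dots,b_q)\mapsto b_{\sigma(1)}\cdots b_{\sigma(q)},
\qquad\sigma\in S_q.$$
In particular, $h_0(B)=1$. Set
$$H_B(t):=\sum_{q\ge0}h_q(B)\frac{t^q}{q!}.$$

\begin{definition}
The subspace $B$ is {\em small} if $H_B(t)$ is entire.
\end{definition}

\begin{lemma}\label{pismall}
Every PI subalgebra $B\subseteq L$ is small.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem for a free Lie algebra, the multilinear
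associative polynomials in $q$ variables are spanned by products
$\ell_1\cdots\ell_j$ of multilinear Lie polynomials. Here the sets of variables of
the $\ell_i$ form a partition of $[q]$, listed in the order of their least
elements. For a fixed partition $X_1,\dots,X_j$, these products give a space of
maps $B^q\to U(L)$ of dimension at most $\prod_ic_{|X_i|}(B)$. Therefore
$H_B\preceq\exp(C_B)$, and Theorem \ref{growth} applies.
\end{proof}

\begin{lemma}\label{finite}
If $B\subseteq L$ is small and $E\subseteq L$ is finite dimensional, then $B+E$ is
small.
\end{lemma}

\begin{proof}
By induction we may assume that $E=ke$ with $e\notin B$. Write $y\in B+E$ as
$\bar y+\mu(y)e$, with $\bar y\in B$ and $\mu(y)\in k$. Then
$y_{\sigma(1)}\cdots y_{\sigma(q)}$ is a sum of expressions
$$\Big(\prod_{i\in S}\mu(y_i)\Big)\,v_0\,e\,v_1\,e\cdots e\,v_j.$$
Here $j=|S|$, the set $[q]$ is the disjoint union of $S$ and possibly empty sets
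$X_0,\dots,X_j$, and $v_\nu$ is a product of the $\bar y_i$, $i\in X_\nu$, in some
order. For fixed $S,X_0,\dots,X_j$, these expressions span a space of maps of
dimension at most $\prod_\nu h_{|X_\nu|}(B)$. Hence
$$H_{B+E}(t)\preceq\sum_{j\ge0}\frac{t^j}{j!}H_B(t)^{j+1}
=H_B(t)\exp\big(tH_B(t)\big),$$
and the right hand side is entire.
\end{proof}

\section{Sums with a nilpotently acting summand}

Let $L$ be a Lie algebra, and let $A,B\subseteq L$ be subspaces with $L=A+B$. Fix
linear maps $\pi_A:L\to A$ and $\pi_B:L\to B$ with $\pi_A+\pi_B={\rm id}$.

\begin{definition}
Let $X$ be a finite set of variables.

(i) If $X\ne\emptyset$, a {\em letter} on $X$ is any multilinear map $L^X\to L$. It
is an {\em $A$-letter} if its values lie in $A$, and a {\em $B$-letter} if they lie
in $B$.

(ii) A {\em word} on $X$ is a product $\ell_1\cdots\ell_q:L^X\to U(L)$ of letters
whose sets of variables form a partition of $X$. It is a {\em $B$-word} if all the
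$\ell_i$ are $B$-letters. The only word on $\emptyset$ is the empty word $1$, which
is a $B$-word. The {\em degree} of a letter or a word on $X$ is $|X|$.

(iii) For $c\ge0$, let $J_c(X)$ be the span, in the space of multilinear maps
$L^X\to U(L)$, of the words that contain $c$ consecutive $A$-letters.
\end{definition}

The product, in either order, of an element of $J_c(X)$ and a word on a set $Y$
disjoint from $X$ lies in $J_c(X\cup Y)$. A multilinear associative polynomial $g$
in the variables $X$ defines a map $\tilde g:L^X\to U(L)$, and $\tilde g\in J_0(X)$.

\begin{lemma}\label{straight}
Every word $z$ on $X$ can be written as $z=v+z'$, where $v$ is a finite linear
combination of $B$-words on $X$, and $z'$ is a finite linear combination of words
on $X$ that end with an $A$-letter.
\end{lemma}

\begin{proof}
We use induction on the number $q$ of letters of $z$, the case $q=0$ being clear.
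Replace each letter $\ell$ by $\pi_A\ell+\pi_B\ell$ and expand. One summand is a
$B$-word. Every other summand has the form $w\,a\,\ell_1\cdots\ell_j$ with $a$ an
$A$-letter, and
$$w\,a\,\ell_1\cdots\ell_j=w\,\ell_1\cdots\ell_j\,a+
\sum_{i=1}^jw\,\ell_1\cdots\ell_{i-1}[a,\ell_i]\,\ell_{i+1}\cdots\ell_j.$$
The first word on the right ends with an $A$-letter. Since $[a,\ell_i]$ is a single
letter, the remaining words have $q-1$ letters, and the induction hypothesis
applies to them.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Suppose that $B$ is small. Then for every $c\ge0$ there are $n\ge1$ and a nonzero
multilinear associative polynomial $g(x_1,\dots,x_n)$ such that
$\tilde g\in J_c([n])$.
\end{lemma}

\begin{proof}
For $c=0$ take $g=x_1$. Suppose that $g$, of degree $m\ge1$, has the required
property for $c$. Absorbing scalars into letters, write
\begin{equation}\label{expr}
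\tilde g=\sum_{i=1}^ru_i\,p_i\,w_i,
\end{equation}
where $p_i$ is a product of $c$ $A$-letters, and $u_i,w_i$ are possibly empty
words. For each $i$, the variables of $u_i,p_i,w_i$ are disjoint and together make
up $[m]$. If $X$ is a set of $m$ positive integers, we write
$g(X),u_i(X),p_i(X),w_i(X)$ for the result of renaming the variables by the
increasing bijection $[m]\to X$.

Let $s\ge2$ and $n:=ms$. To each ordered partition $\mathbf X=(X_1,\dots,X_s)$ of
$[n]$ into sets of size $m$, attach the multilinear polynomial
$$G_{\mathbf X}:=g(X_1)\cdots g(X_s).$$
It is nonzero, and each of its monomials determines $\mathbf X$. So the
$G_{\mathbf X}$ span a subspace $P_n$ of the free associative algebra with
\begin{equation}\label{lower}
\dim P_n=\frac{n!}{(m!)^s}.
\end{equation}
We will show that for large $s$ some nonzero $G\in P_n$ has
$\tilde G\in J_{c+1}([n])$.

\smallskip
{\em Step 1: rewriting.} Let $X,X'$ be disjoint sets of size $m$. Apply Lemma
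\ref{straight}, once and for all, to each of the $r^2$ words
$$z_{ij}(X,X'):=p_i(X)\,w_i(X)\,u_j(X').$$
We obtain $z_{ij}=v_{ij}+z'_{ij}$, where $v_{ij}$ is a combination of $B$-words and
$z'_{ij}$ is a combination of words ending with an $A$-letter. We transport these
formulas to all other pairs $X,X'$ by renaming the variables.

By \eqref{expr}, $\tilde G_{\mathbf X}$ is the sum, over $i_1,\dots,i_s\in[r]$, of
the words
$$u_{i_1}(X_1)\;z_1z_2\cdots z_{s-1}\;p_{i_s}(X_s)\,w_{i_s}(X_s),$$
where $z_\nu:=z_{i_\nu i_{\nu+1}}(X_\nu,X_{\nu+1})$. Write $z_\nu=v_\nu+z'_\nu$ for
the decomposition fixed above. In this word, $z_\nu$ is directly followed by
$p_{i_{\nu+1}}(X_{\nu+1})$. The product $z'_\nu\,p_{i_{\nu+1}}(X_{\nu+1})$ is a
combination of words with $c+1$ consecutive $A$-letters. So modulo $J_{c+1}([n])$
we may replace $z_1$ by $v_1$, then $z_2$ by $v_2$, and so on from left to right.
This gives
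\begin{equation}\label{rewritten}
\tilde G_{\mathbf X}\equiv\sum_{i_1,\dots,i_s}
u_{i_1}(X_1)\;v_1\cdots v_{s-1}\;p_{i_s}(X_s)\,w_{i_s}(X_s)
\end{equation}
modulo $J_{c+1}([n])$.

\smallskip
{\em Step 2: counting.} Let $\Lambda$ be the finite list of $B$-letters occurring
in the chosen expressions for the $v_{ij}$. Let $\Gamma$ be the finite list of the
words $u_i$ and $p_iw_i$, $i\in[r]$. Neither list depends on $s$. Define
polynomials
$$\beta(t):=\sum_{\lambda\in\Lambda}t^{\deg\lambda},\qquad
\gamma(t):=\sum_{w\in\Gamma}t^{\deg w}.$$
Note that $\beta(0)=0$. By a {\em copy} of a member of one of the lists we mean
that member together with an injective assignment of elements of $[n]$ to its
arguments.

Let $Q_n$ be the span of all maps $u\,\lambda_1\cdots\lambda_q\,w$, $q\ge0$, where
$u,w$ are copies of members of $\Gamma$, the $\lambda_i$ are copies of members of
$\Lambda$, and every element of $[n]$ is used exactly once. The right hand side of
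\eqref{rewritten} lies in $Q_n$.

For fixed $q$, the number of such sequences $(u,\lambda_1,\dots,\lambda_q,w)$ is
$n!$ times the coefficient of $t^n$ in $\gamma(t)^2\beta(t)^q$. The group $S_q$
acts on these sequences by permuting the $\lambda_i$. The action is free, because
the $\lambda_i$ have nonempty disjoint sets of variables. Since the $\lambda_i$ take
values in $B$, the maps coming from one orbit span a space of dimension at most
$h_q(B)$. Summing over the orbits and over $q$, we get
\begin{equation}\label{upper}
\dim Q_n\le n!\,a_n,\qquad\text{where}\qquad
\sum_{n\ge0}a_nt^n:=\gamma(t)^2H_B\big(\beta(t)\big).
\end{equation}

\smallskip
{\em Step 3: comparison.} Since $B$ is small and $\beta,\gamma$ are polynomials,
the series in \eqref{upper} is entire. Evaluating it at $t=(m!)^{1/m}$ shows that
$a_{ms}(m!)^s\to0$ as $s\to\infty$. By \eqref{lower} and \eqref{upper}, we have
$\dim Q_n<\dim P_n$ for large $s$. By \eqref{rewritten}, the linear map
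$G\mapsto\tilde G+J_{c+1}([n])$ on $P_n$ has rank at most $\dim Q_n$. So it has a
nonzero kernel, and this completes the induction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $L$ be a Lie algebra over any field. Let $A,B\subseteq L$ be subspaces such
that $B$ is small and $A+B$ has finite codimension in $L$. Then every $L$-module
$V$ on which $A$ acts nilpotently satisfies an identity.
\end{theorem}

\begin{proof}
By Lemma \ref{finite} we may enlarge $B$ so that $L=A+B$. Choose $c$ such that every
product of $c$ elements of $A$ annihilates $V$. Then all values of all maps in
$J_c([n])$ annihilate $V$. Hence the polynomial $g$ of Lemma \ref{key} is an
identity of $V$.
\end{proof}

\begin{corollary}\label{lie}
Let $L$ be a Lie algebra over any field, let $B\subseteq L$ be a PI subalgebra, and
let $A\subseteq L$ be a subspace acting nilpotently on $L$. If $A+B$ has finite
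codimension in $L$, then $L$ is PI.
\end{corollary}

\begin{proof}
By Lemma \ref{pismall}, $B$ is small. Apply Theorem \ref{main} to the adjoint module
and use Subsection \ref{identities}.
\end{proof}

\begin{corollary}\label{almost}
Let $L=A+B$ be a sum of two subalgebras, where $B$ is PI. Suppose that the
associative subalgebra of ${\rm End}(L)$ generated by $\ad A$ has a nilpotent ideal
$N$ of finite codimension. Then $L$ is PI.
\end{corollary}

\begin{proof}
The subspace $A_0:=\{a\in A\mid\ad a\in N\}$ has finite codimension in $A$ and acts
nilpotently on $L$. Apply Corollary \ref{lie} to $A_0$ and $B$.
\end{proof}

\begin{example}
Let $L=\bigoplus_{|i|\le d}L_i$ be $\mathbb{Z}$-graded, with $L_0$ PI. Then
$B:=\bigoplus_{i\ge0}L_i$ has a nilpotent ideal with quotient $L_0$, so it is PI.
The subalgebra $A:=\bigoplus_{i<0}L_i$ acts nilpotently on $L$. Thus $L$ is PI,
which recovers the case of \cite{BZ} mentioned in the introduction.
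\end{example}

\begin{example}
Let $A\subseteq L$ be a nilpotent subalgebra which is an inner ideal, that is,
$[A,[A,L]]\subseteq A$. Then $A$ acts nilpotently on $L$. So if $L$ is not PI, then
$A+B$ has infinite codimension in $L$ for every PI subalgebra $B$.
\end{example}

\begin{remark}
The conclusion of Corollary \ref{lie} cannot be strengthened to solvability when
$B$ is solvable. Indeed, $\mathfrak{sl}_n(\mathbb{C})$ is the sum of its strictly
lower triangular and its upper triangular subalgebra.
\end{remark}

We end with the cases that our method does not reach.

\begin{question}
Let $L=A+B$ be a sum of two subalgebras, where $B$ is PI.

(i) Is $L$ PI if $\ad A$ generates an associative PI subalgebra of ${\rm End}(L)$?

(ii) Is $L$ PI whenever $A$ is PI?
\end{question}

\end{document}
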